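\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,times,cite}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\U}{\mathcal{U}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vs}{\varsigma}

\begin{document}

\title{The Kibble--Zurek Mechanism for Lattice Fermions and Quantum Spins
with Long-Range Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
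We derive the Kibble--Zurek mechanism of defect formation from the unitary
dynamics of infinite lattice-fermion and quantum-spin systems. The system
starts in a symmetric, exponentially clustering equilibrium state of a
finite-range interaction. An attraction of range $\gamma^{-1}$ is then ramped
through its critical strength on the time scale $T=q\log\gamma^{-1}$. We prove
that, as $\gamma\to0$, the symmetry breaks around a deterministic time, and we
determine the joint law of all macroscopic observables there. Locally, the
system follows an unstable orbit of the self-consistent dynamics of Bru and de
Siqueira Pedra, with a phase and a delay prescribed by a Bargmann--Fock Gaussian
field. The zeros of this field are domain walls or vortices. For large $q$ their
spacing grows with the Kibble--Zurek exponent, which is $1/3$ for gapped systems
with a real order parameter and $1/4$ for a BCS metal. We assume no
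integrability, no smallness of the short-range interaction, no reservoir and no
external noise.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Bru and de Siqueira Pedra \cite{BP1,BP2} constructed the infinite-volume
dynamics of lattice fermions and quantum spins subject to both short-range and
mean-field forces. On an ergodic state it is a short-range dynamics in a
self-consistent classical field. This evolution keeps ergodic states ergodic and
symmetric states symmetric. It thus describes a superconductor that already
exists, but not the formation of one: the normal state is a fixed point, however
strong the attraction.

We study the diverging time scale on which this description fails and the
classical field is created. The expected picture is due to Kibble \cite{Ki} and
Zurek \cite{Zu}. When a system crosses a continuous transition in a time $T$,
distant regions break the symmetry independently and topological defects remain
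between them. Their spacing should scale as $T^{\nu/(1+\mathsf z\nu)}$, where
$\nu$ and $\mathsf z$ are the correlation-length and dynamical exponents. We
prove this for long-range interactions of Kac type, for which $\nu=1/2$:

\begin{itemize}
\item The system is infinite and closed. Its only randomness consists of the
quantum and thermal fluctuations of the initial state.
\item The short-range interaction may be strong and non-integrable. We use
spatial clustering of the initial state, but no decay of correlations in time.
\item The result covers the nonlinear stage, in which the order parameter is of
order one. It gives all correlation functions of macroscopic observables and the
defect density with its constant.
\end{itemize}

A basic example is the BCS model with a pair interaction of large finite range,
\begin{equation}
H(t)=\sum_{x,y,\mathrm s}\mathrm t(x-y)\,a_{x,\mathrm s}^*a_{y,\mathrm s}
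-\frac{g(t)}4\sum_{x,y}J_\gamma(x-y)\,(\fa_x^*\fa_y+\fa_y\fa_x^*)\ ,\qquad
\fa_x\doteq a_{x,\downarrow}a_{x,\uparrow}\ .\label{BCS}
\end{equation}
Here $J_\gamma$ is a probability kernel of range $\gamma^{-1}$. Start from the
normal Fermi gas at positive temperature and let $g(t)=g_c\e^{t/T}$ cross the
critical coupling $g_c$. We show that a condensate appears, with a density of
vortices proportional to $\gamma^2(T\log\gamma^{-1})^{-1/2}$ for slow ramps.

The Kibble--Zurek law has been computed exactly in models that reduce to free
fermions, such as the Ising chain in a transverse field \cite{Dz}. Elsewhere it
has mostly been obtained from simulations, or from effective equations in which
unstable linear modes amplify a postulated noise. In this way Moro and Lythe
\cite{ML} and Chesler, Garc\'{\i}a-Garc\'{\i}a and Liu \cite{CGL} found the
Gaussian field, the exponents and their logarithmic corrections. The formulas
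proved below confirm these predictions. The growth of BCS pairing from
fluctuations is discussed in \cite{BL,YT}.

The closest rigorous results known to us concern classical systems. For
stochastic spin dynamics after a sudden quench, phases separate at logarithmic
times according to the sign of a Gaussian field \cite{DPPV,DOPT}. Han-Kwan and
Nguyen \cite{HN} showed that the Vlasov approximation fails at logarithmic times
near unstable equilibria. For general quantum lattice systems, \cite{BPA} treats
the Kac limit at equilibrium and \cite{BP2} treats mean-field dynamics at fixed
times. We know of no earlier proof of defect formation from the unitary dynamics
of an interacting, non-integrable lattice system.

The main obstacle is that Lieb--Robinson estimates, such as
\cite[Lemma 5.7]{BP2}, let errors grow like $\e^{Ct}$, with $C$ larger than the
true rate of instability. A Gr\"onwall argument based on them stops before any
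order has formed. We proceed as follows:

\begin{itemize}
\item The equilibrium condition and the Schwarz lemma show that there is at most
one unstable mode (Lemma \ref{root}).
\item The uncertainty principle shows that the ramp does excite this mode (Lemma
\ref{zero}). This is the reason for the unavoidable noise of quantum amplifiers
\cite{Ca}.
\item Products of macroscopic observables obey an exact hierarchy of equations.
We close it, for all orders at once, with an explicit family of norms (Theorem
\ref{hier}). This is the central step. The idea of beating a crude growth rate
by a high power of the amplitude is taken from Grenier \cite{Gr}.
\item In the limit, macroscopic observables commute and solve a classical
equation on the whole time axis. The previous estimates fix the behavior at time
$-\infty$, and this determines the solution (Proposition \ref{ident}).
\end{itemize}

\noindent The principal statements are Theorem \ref{main}, Corollaries \ref{ssb}
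and \ref{kz}, and Theorem \ref{hier}. They have two limitations. First,
$\gamma\to0$ is taken at fixed $q=T/\log\gamma^{-1}$, and the exponents refer to
the subsequent limit $q\to\infty$. Mean-field exponents of Kac models at
equilibrium are defined in the same order. Second, we describe bounded time
intervals around the onset of order, and say nothing about later coarsening.

Section \ref{s2} sets up the quench, and Section \ref{s3} introduces the states
of broken symmetry that it produces. Section \ref{s4} contains the main results.
The estimates are proved in Section \ref{s5}, and the hypotheses are verified
for concrete models in Section \ref{s6}.

\begin{notation}\mbox{ }\newline
\emph{(i)} The positive constants $C,c$ may change from line to line and never
depend on $\gamma$, which is always assumed small enough. Likewise, $\varpi(t)$
denotes any function of the form $C\exp(C|t|^{1/4})$.\newline
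\emph{(ii)} $A\circ B\doteq(AB+BA)/2$ for algebra elements $A,B$.\newline
\emph{(iii)} The symbol $*$ denotes convolution in space, and
$(K\star f)(s)\doteq\int_0^\infty K(t)f(s-t)\dd t$, with the product replaced by
$*$ when there is a space variable. In $K\star R$, both kernels are restricted
to nonnegative times.
\end{notation}

\section{Algebraic Formulation of the Quench}\label{s2}

\subsection{Short-Range System and Initial State}

Let $\U$ be the algebra of a quantum-spin system on $\Z^d$, $d\ge1$, or the even
part of the CAR algebra on $\Z^d$ with a finite spin set. In both cases the
local algebras $\U_\Lambda$ of disjoint regions commute. We write
$\Lambda_L\doteq\Z^d\cap[-L,L]^d$, and $\alpha_x$ for the translations. Fix a
self-adjoint, translation-invariant, finite-range interaction $\Phi$, with
dynamics $(\tau_t)_{t\in\R}$ and generator $\delta$.

The order parameter takes values in $\K=\R$ or $\K=\mathbb C$. We identify $\K$
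with $\R^N$, $N\in\{1,2\}$, and a dot denotes summation over the $N$ components.
The order parameter is given by a local element $\fa=\fa^1$, respectively
$\fa=\fa^1+\ii\fa^2$, with self-adjoint components. Put
$\fa_x\doteq\alpha_x(\fa)$. We assume the following.

\begin{itemize}
\item[(H1)] For each $\phi\in\K$ with $|\phi|=1$ there is a $*$-automorphism
$\Theta_\phi$ with $\Theta_\phi(\fa)=\phi\fa$. It commutes with translations,
preserves each $\U_\Lambda$ and fixes each $\Phi_\Lambda$.
\item[(H2)] The initial state $\omega$ is a KMS state or a ground state of
$\tau$, invariant under all $\alpha_x$ and $\Theta_\phi$. For finite disjoint
sets $X,Y$ and all $A\in\U_X$, $B\in\U_Y$,
\[
|\omega(AB)-\omega(A)\omega(B)|\le
C^{|X|+|Y|}\,\e^{-c\,\mathrm{dist}(X,Y)}\|A\|\,\|B\|\ .
\]
\end{itemize}

\noindent In particular, $\omega(\fa)=0$.

\subsection{Critical Coupling}

The response function and the susceptibility are
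\[
K(t,x)\doteq\frac{\ii}{N}\,\omega([\tau_t(\fa_x),\fa^*])\ ,\qquad
K(t)\doteq\sum_xK(t,x)\ ,\qquad
\chi(\zeta)\doteq\int_0^\infty\e^{-\zeta t}K(t)\,\dd t\ .
\]
The sum converges and $K(t)$ is bounded, see Section \ref{s52}. An unstable mode
of a mean-field attraction of strength $g$ is a solution of
\begin{equation}
g\chi(\zeta)=1\ ,\qquad\operatorname{Re}\zeta>0\ .\label{disp}
\end{equation}

\begin{lemma}[Uniqueness of the unstable mode]\label{root}\mbox{ }\newline
For every $g>0$, Equation (\ref{disp}) has at most one solution, and
$\chi'\ne0$ at that solution.
\end{lemma}

\noindent The last hypothesis says that there is a transition to cross.

\begin{itemize}
\item[(H3)] There are $g_c,u_1>0$ such that (\ref{disp}) has no solution for
$0<g\le g_c$, and has a solution $\lambda(u)$ for $g=g_c\e^u$, $0<u\le u_1$. The
growth rate $\vs(u)\doteq\operatorname{Re}\lambda(u)$ is nondecreasing.
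\end{itemize}

\noindent We put $\vs(u)\doteq0$ for $u\le0$ and
$I(u)\doteq\int_0^u\vs(v)\dd v$. The transition has \emph{dynamical exponent}
$\mathsf z$ if $\vs(u)\sim c_0u^{\mathsf z/2}$ as $u\downarrow0$, for some
$c_0>0$. A ground state is called \emph{gapped} if $0$ is a simple isolated
eigenvalue of its GNS Hamiltonian.

\begin{proposition}[Classes of examples]\label{ex}\mbox{ }\newline
\emph{(i)} Assume (H1)--(H2), with $\omega$ a KMS state or a gapped ground
state. Suppose that $K(t)$ is real, as it always is for $\K=\R$, and not
identically zero. Then (H3) holds for every $u_1>0$. In the gapped case,
$\mathsf z=1$.\newline
\emph{(ii)} In (\ref{BCS}), let the hopping $\mathrm t$ be real, even and of
finite range, with a nonempty Fermi surface on which the velocity does not
vanish. Let $\omega$ be the free KMS state at any inverse temperature
$\beta\in(0,\infty)$. Then (H1)--(H3) hold with $\K=\mathbb C$ and
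$\mathsf z=2$.
\end{proposition}

\subsection{Long-Range Interaction and Ramp}

Let $j\ge0$ be a radial Lipschitz function on $\R^d$ with compact support and
integral $1$. Define
\[
J\doteq j*j\ ,\quad\mathsf v\doteq\frac1d\int|y|^2J(y)\dd y\ ,\quad
j_\gamma(x)\doteq\frac{j(\gamma x)}{\sum_{y\in\Z^d}j(\gamma y)}\ ,\quad
J_\gamma\doteq j_\gamma*j_\gamma\ .
\]
The \emph{macroscopic observable} associated with $b\in\U$ at the site $x$ is
\[
b^\gamma(x)\doteq\sum_yj_\gamma(x-y)\,\alpha_y(b)\ .
\]
Put $m_x\doteq\fa^\gamma(x)$. The formal Hamiltonian is
\begin{equation}
H(t)=\sum_\Lambda\Phi_\Lambda-\frac{g(t)}2\sum_xm_x\cdot m_x\ ,\qquad
g(t)\doteq g_c\e^{t/T}\ ,\qquad T\doteq q\log\gamma^{-1}\ .\label{ham}
\end{equation}
Thus $g(t)/g_c-1\approx t/T$ near the critical time $t=0$. For each $\gamma$ the
interaction has finite range. It therefore generates $*$-automorphisms
$\tau^\gamma_{t,s}$ of $\U$, with
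$\tau^\gamma_{t,s}=\tau^\gamma_{r,s}\tau^\gamma_{t,r}$ \cite{BPLR}. The system
is prepared in the state $\omega$ at the time $t_0\doteq-2T\log T$, when the
coupling is only $g_cT^{-2}$. Its later state is
$\omega^\gamma_t\doteq\omega\circ\tau^\gamma_{t,t_0}$.

From now on (H1)--(H3) are in force and $q>d/(2I(u_1))$ is fixed. In the
situation of Proposition \ref{ex} (i), every $q>0$ is allowed. Define
$u_*\in(0,u_1)$ and the length $\xi_\gamma$ by
\begin{equation}
qI(u_*)=\frac d2\ ,\qquad
\xi_\gamma\doteq\gamma^{-1}\sqrt{2\mathsf v\,\vs(u_*)\,T}\ .\label{scales}
\end{equation}
We abbreviate $g_*\doteq g_c\e^{u_*}$, $\lambda_*\doteq\lambda(u_*)$ and
$\vs_*\doteq\vs(u_*)$.

\section{Self-Consistent Dynamics and Broken Symmetry}\label{s3}

A \emph{field} is a continuous function $k:\R\to\K$ with $|k|\le g_*\|\fa\|$.
Let $\tau^k_{t,s}$ be the dynamics of
$\sum_\Lambda\Phi_\Lambda-\sum_xk_t\cdot\fa_x$. On local elements,
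\[
\partial_t\tau^k_{t,s}=\tau^k_{t,s}(\delta+k_t\cdot\nabla)\ ,\qquad
\nabla^\alpha b\doteq\sum_x\ii[b,\fa^\alpha_x]\ ,\quad1\le\alpha\le N\ .
\]
If $k_s$ decays exponentially as $s\to-\infty$, then the weak$^*$ limit
$\omega^k_s\doteq\lim_{s'\to-\infty}\omega\circ\tau^k_{s,s'}$ exists, see
Section \ref{s53}. The self-consistency equation of
\cite[Theorem 4.1]{BP2}, for the mean-field version of (\ref{ham}) at coupling
$g_*$, then reads
\begin{equation}
k_s=g_*\,\omega^k_s(\fa)\ ,\qquad s\in\R\ .\label{sc}
\end{equation}

\begin{proposition}[Unstable manifold of the symmetric state]\label{man}
\mbox{ }\newline
There is a unique field $k$ solving (\ref{sc}) with
$k_s=g_*\e^{\lambda_*s}+O(\e^{2\vs_*s})$ as $s\to-\infty$. Put
$\rho_0\doteq\omega$, and $\rho_z\doteq\omega_s^{\phi k}$ for
$z=\phi\,\e^{\lambda_*s}$ with $|\phi|=1$. Then:\newline
\emph{(i)} The states $\rho_z$, $z\in\K$, are translation-invariant, ergodic and
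weak$^*$-continuous in $z$. They satisfy $\rho_z\circ\Theta_\phi=\rho_{\phi z}$
and $\rho_z(\fa)=z+O(|z|^2)$.\newline
\emph{(ii)} The field $k^z_s\doteq g_*\rho_{\e^{\lambda_*s}z}(\fa)$ satisfies
$\omega^{k^z}_s=\rho_{\e^{\lambda_*s}z}$.\newline
\emph{(iii)} If $z\ne0$ and $\phi\ne1$, then $\rho_z\circ\Theta_\phi\ne\rho_z$.
\end{proposition}

\noindent In the coordinate $z$, the nonlinear self-consistent flow is thus
multiplication by $\e^{\lambda_*s}$.

\section{Long-Range Dynamics across the Transition}\label{s4}

\subsection{Emergence of a Classical Random Field}

Let $G:\R^d\to\K$ be the \emph{Bargmann--Fock field}. Its $N$ components are
independent, smooth, centered Gaussian fields with covariance
$N^{-1}\exp(-|\mathbf r-\mathbf r'|^2/2)$.

\begin{theorem}[Kibble--Zurek mechanism]\label{main}\mbox{ }\newline
There are times $t_\gamma=(u_*+o(1))T$, given by (\ref{tg}), with the following
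property. Take $b_1,\ldots,b_n\in\U$, $s_1,\ldots,s_n\in\R$ and sites
$x_i=x_i(\gamma)$ with $x_i/\xi_\gamma\to\mathbf r_i\in\R^d$. Then
\[
\lim_{\gamma\to0}\ \omega\Big(\prod_{i=1}^n
\tau^\gamma_{t_\gamma+s_i,t_0}\big(b_i^\gamma(x_i)\big)\Big)
=\mathbb E\Big[\prod_{i=1}^n\rho_{\e^{\lambda_*s_i}G(\mathbf r_i)}(b_i)\Big]\ .
\]
\end{theorem}

\noindent In words, near the point $\xi_\gamma\mathbf r$ and at time
$t_\gamma+s$, the system is in the ergodic state
$\rho_{\e^{\lambda_*s}G(\mathbf r)}$.

The scales (\ref{scales}) have a simple explanation. Initially $m_x$ fluctuates
on the scale $\gamma^{d/2}$. By the time $uT$ the ramp has amplified this by
$\e^{TI(u)}$, which gives order one at $u=u_*$. A mode of momentum $p$ feels the
coupling $\hat J_\gamma(p)g(t)=g(t+T\log\hat J_\gamma(p))$. It therefore lags
behind the uniform mode by about $T\mathsf v|p|^2/(2\gamma^2)$, and its variance
is smaller by the factor $\exp(-\xi_\gamma^2|p|^2/2)$. Finally, $\xi_\gamma$ is
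much larger than the range $\gamma^{-1}$, so the nonlinear stage is locally
homogeneous.

\begin{proof}[Proof of Theorem \ref{main}]
Take any sequence $\gamma\to0$ and any free ultrafilter on it. In Section
\ref{s56} the limit of the left-hand side along the ultrafilter is represented
as $\mathbb E\prod_iX^i_{s_i}(j,b_i)$, for certain bounded random variables. By
Proposition \ref{ident}, $X^i_s(j,b)=\rho_{\e^{\lambda_*s}G_i}(b)$ almost
surely. By Lemma \ref{seed}, $(G_i)_i$ has the law of $(G(\mathbf r_i))_i$. The
limit is thus the same for all sequences and ultrafilters.
\end{proof}

Take $n=1$ and use the translation invariance of $\omega_t^\gamma$. Together
with Proposition \ref{man}, this shows how the fixed-time description of
\cite{BP2} ends.

\begin{corollary}[Dynamical symmetry breaking]\label{ssb}\mbox{ }\newline
For every $s\in\R$, the state $\omega^\gamma_{t_\gamma+s}$ converges in the
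weak$^*$ topology to $\mathbb E[\rho_{\e^{\lambda_*s}G(0)}]$. The limit is not
ergodic, and almost all of its ergodic components break the symmetry completely.
\end{corollary}

\subsection{Density of Defects}

The \emph{defect set} is the set of $\mathbf r$ at which the limiting local
state is symmetric. By Proposition \ref{man} (iii) it is $\{G=0\}$, for every
$s$. Since $\rho_z(\fa)=z+O(|z|^2)$, the order parameter changes sign across
this set if $N=1$, and winds once around it if $N=2$.

\begin{corollary}[Kibble--Zurek law]\label{kz}\mbox{ }\newline
Let $d\ge N$. In lattice units, the mean $(d-N)$-dimensional volume of the
defect set per unit volume is
\[
\frac{|\mathbb S^{d-N}|}{|\mathbb S^d|}\ \xi_\gamma^{-N}\ ,
\]
where $|\mathbb S^l|$ is the area of the unit $l$-sphere. If the transition has
dynamical exponent $\mathsf z$, then as $q\to\infty$,
\[
u_*\sim\Big(\frac{d(2+\mathsf z)}{4c_0\,q}\Big)^{\frac2{2+\mathsf z}}\ ,\qquad
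\frac{\gamma^2\xi_\gamma^2}{\log\gamma^{-1}}\sim
\frac{\mathsf v\,d\,(2+\mathsf z)}{2u_*}\ .
\]
Consequently, there is a function $A(q)$ with a positive finite limit at
infinity such that
\begin{equation}
\xi_\gamma=A(q)\,\gamma^{-1}\,T^{\frac1{2+\mathsf z}}\,
(\log\gamma^{-1})^{\frac{\mathsf z}{4+2\mathsf z}}\ .\label{law}
\end{equation}
\end{corollary}

\begin{proof}
The first statement is the Kac--Rice formula \cite[Chapter 6]{AW} for $G$. For
the others, insert $\vs(u)\sim c_0u^{\mathsf z/2}$ and
$I(u)\sim2u\vs(u)/(2+\mathsf z)$ into (\ref{scales}).
\end{proof}

The power of $T$ in (\ref{law}) is $\nu/(1+\mathsf z\nu)$ with $\nu=1/2$. It
equals $1/3$ for the gapped systems of Proposition \ref{ex} and $1/4$ for the
BCS metal. The power of the logarithm is the one predicted in
\cite[Eq.~(26)]{CGL}.

\section{Technical Proofs}\label{s5}

\subsection{Consequences of Lieb--Robinson Bounds and Clustering}

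Let $k$ be a field and $b\in\U_{\Lambda_L}$. By the Lieb--Robinson bounds
\cite{BPLR,HK}, the dynamics in the box $\Lambda_{L+L'}$ approximates
$\tau^k_{t,s}b$ up to $C(1+L)^d\e^{C|t-s|-cL'}\|b\|$. Telescoping gives
\begin{equation}
\tau^k_{t,s}b=\sum_{n\ge0}b_n\ ,\quad b_n\in\U_{\Lambda_{L_n}}\ ,\quad
\|b_n\|\le C\e^{-n}\|b\|\ ,\quad
L_n\le L+C\big(\log(2+L)+|t-s|+n\big)\ .\label{LR}
\end{equation}
Put $w(L)\doteq\exp(L^{1/4})$. Then $w(L+L')\le w(L)w(L')$,
$w(L+C\log(2+L))\le C'w(L)$, and
\begin{equation}
(1+L)^n\le(Cn)^{4n}\,w(L)^{1/2}\ ,\qquad n\ge1\ .\label{gev}
\end{equation}
Let $\|b\|_\D$ be the infimum of $\sum_Lw(L)\|b_L\|$ over all decompositions
$b=\sum_Lb_L$ with $b_L\in\U_{\Lambda_L}$. By (\ref{LR}),
\begin{equation}
\|\tau^k_{t,s}b\|_\D\le\varpi(t-s)\|b\|_\D\ ,\qquad
\sum_x\|[b,\fa_x^\alpha]\|\le C\|b\|_\D\ ,\qquad
\|\nabla\tau_t\fa\|_\D\le\varpi(t)\ .\label{Dn}
\end{equation}
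Duhamel's formula
$\tau^k_{s,r}\fa-\tau_{s-r}\fa
=\int_r^sk_{r'}\cdot\tau^k_{r',r}\nabla\tau_{s-r'}\fa\,\dd r'$ then yields
\begin{equation}
\|\nabla(\tau^k_{s,r}-\tau_{s-r})\fa\|\le\varpi(s-r)\int_r^s|k_{r'}|\dd r'\ ,
\qquad r\le s\ .\label{second}
\end{equation}
Applying (H2) to each term of (\ref{LR}), we also obtain
\begin{equation}
\sum_x(1+|x|)\big(|\omega(\tau_t(\fa_x)\fa^*)|+|\omega(\fa^*\tau_t(\fa_x))|\big)
\le C(1+|t|)^C\ .\label{poly}
\end{equation}
The same holds for each time derivative, since $\delta^n\fa$ is local.

We next introduce a space of macroscopic observables. An \emph{atom of range} $L$
is an element
\[
B=\gamma^d\sum_{x\in\Delta}B_x\ ,\qquad B_x=B_x^*\in\U_{x+\Lambda_L}\ ,\quad
\|B_x\|\le1\ ,
\]
where $\Delta$ is any lattice cube with $\lfloor\gamma^{-1}\rfloor^d$ sites. Let
$\|B\|_\B$ be the infimum of $\sum_n|c_n|w(L_n)$ over all representations
$B=\sum_nc_nB^{(n)}$ with real $c_n$ and atoms $B^{(n)}$ of range $L_n$. This
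defines a real Banach space $\B\subseteq\U$, with $\|B\|\le\|B\|_\B$ and
$\|m_x^\alpha\|_\B\le C$. Put $\nabla_x^\alpha B\doteq\ii[B,m_x^\alpha]$.

\begin{lemma}[Commutators of macroscopic observables]\label{atoms}\mbox{ }\newline
\emph{(i)} $\tau_t$ is a strongly continuous group on $\B$, of norm at most
$\varpi(t)$.\newline
\emph{(ii)} If $Y$ is an atom of range $L$, then $\nabla^\alpha_xY=c_xY^{(x)}$
with atoms $Y^{(x)}$ of range $L+C$ and $\sum_x|c_x|\le C(1+L)^d$.\newline
\emph{(iii)} If $Y$ is an atom of range $L$ and $B_1,\ldots,B_l\in\B$, then
\[
\|[B_1,[B_2,\ldots,[B_l,Y]\ldots]]\|\le
w(L)^{1/2}\prod_{i=1}^l\big(Cl^{4d}\gamma^d\|B_i\|_\B\big)\ .
\]
\end{lemma}

\begin{proof}
(i) Apply (\ref{LR}) to each term of an atom. On bounded time intervals the
$L_n$ can be chosen independently of $t$. The series then converges uniformly in
$\B$, and its terms are continuous with values in finite-dimensional spaces.

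(ii) We have $\|[Y_y,m_x^\alpha]\|\le C\min\{1,\gamma^d(1+L)^d\}$, and
$\nabla_x^\alpha Y\ne0$ for at most $C(\gamma^{-1}+L)^d$ sites $x$.

(iii) It suffices to take atoms $B_i$, of ranges $L_i$. Start from one term
$Y_y$. Each commutator enlarges the radius of the support by $2L_i$, and
multiplies the norm by at most $C\gamma^d(1+L+\sum_iL_i)^d$. Now use
(\ref{gev}).
\end{proof}

For $A,B\in\U$ we write
\[
\hat A\doteq A-\omega(A)\ ,\quad\|A\|_\omega^2\doteq\omega(A^*A)\ ,\quad
\langle A,B\rangle\doteq\omega(\hat A\circ\hat B^*)\ ,\quad
\sigma(A)^2\doteq\langle A,A\rangle\ .
\]
Cumulants are defined by the usual expansion of moments over partitions, the
order of the factors being kept within each block.

\begin{lemma}[Initial fluctuations]\label{init}\mbox{ }\newline
For $l\ge2$ and $B_i\in\B$,
\begin{equation}
|\mathrm{cum}(B_1,\ldots,B_l)|\le(Cl^C)^l\,\gamma^{d(l-1)}\prod_i\|B_i\|_\B\ .
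\label{cum}
\end{equation}
There are constants $C_1\ge1$ and $\kappa\ge4d+1$ such that, for all $n\ge1$,
\begin{equation}
\|\hat B_1\cdots\hat B_n\|_\omega\le
\prod_{i=1}^nC_1n^\kappa\big(\sigma(B_i)+\gamma^{2d/3}\|B_i\|_\B\big)\ .\label{mom}
\end{equation}
\end{lemma}

\begin{proof}
Take atoms of ranges $L_i$ and put $L\doteq\sum_i(1+L_i)$. Given sites
$x_1,\ldots,x_l$, let $D$ be the largest distance between two nonempty
complementary subfamilies of them. All $x_i$ lie within distance $lD$ of $x_1$.
A cumulant is a sum of at most $l^l$ products of moments, with coefficients at
most $l!$. It would vanish if all moments factorized across the two subfamilies.
Hence, by (H2),
\[
|\mathrm{cum}(B_{1,x_1},\ldots,B_{l,x_l})|\le l^{2l+1}\min\{1,\e^{CL^d-cD}\}\ .
\]
The sum over $x_2,\ldots,x_l$ is at most $(ClL)^{Cl}$, and (\ref{gev}) gives
(\ref{cum}).

To get (\ref{mom}), expand $\omega(\hat B_n\cdots\hat B_1\hat B_1\cdots\hat B_n)$
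over at most $(2n)^{2n}$ partitions. Singletons vanish, and pairs are bounded by
$\sigma(B_i)\sigma(B_{i'})$. For larger blocks use (\ref{cum}) and
$l-1\ge2l/3$.
\end{proof}

\subsection{Response Function and Resolvent Kernels}\label{s52}

Let $A_L\doteq|\Lambda_L|^{-1/2}\sum_{x\in\Lambda_L}\fa_x$. The functions
$\omega(\tau_t(A_L)A_L^*)$ and $\omega(A_L^*\tau_t(A_L))$ are of positive type.
By (\ref{poly}) they converge to smooth functions
$\int\e^{-\ii Et}\nu_\pm(\dd E)$, where $\nu_\pm$ are finite positive measures
with all moments finite. In a KMS state, $\nu_-=\e^{-\beta E}\nu_+$. In a ground
state, $\nu_\pm$ is carried by $\{\pm E\ge0\}$. Both facts hold for each $L$
\cite[Section 5.3]{BR} and pass to the limit. Put
$\mu\doteq(\nu_+-\nu_-)/N$ and $\nu_0\doteq(\nu_++\nu_-)/2$. Then
\begin{equation}
K(t)=\ii\!\int\!\e^{-\ii Et}\mu(\dd E)\ ,\quad
S(t)\doteq\sum_x\langle\tau_t\fa_x,\fa\rangle=\int\!\e^{-\ii Et}\nu_0(\dd E)\ ,
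\quad E\mu(\dd E)\ge0\ ,\quad|\mu|\le2\nu_0\ .\label{spec}
\end{equation}
In particular, $\chi(\zeta)=\int(E-\ii\zeta)^{-1}\mu(\dd E)$.

\begin{proof}[Proof of Lemma \ref{root}]
Equation (\ref{disp}) says that $z=\ii\zeta$ is a fixed point, in the upper
half-plane, of
\[
\varphi(z)\doteq gz\chi(-\ii z)=g\int\frac{E\mu(\dd E)}{E-z}-g\mu(\R)\ .
\]
If $E\mu(\dd E)=0$, then $\varphi$ is a real constant and there is no such point.
Otherwise $\varphi$ maps the half-plane into itself. It is bounded at
$\ii\infty$, so it is not the identity. By the Schwarz lemma it has at most one
fixed point, and $\varphi'\ne1$ there. The last condition means $\chi'\neq0$.
\end{proof}

Integration by parts gives $|\chi(\zeta)|\le C_\eta/(1+|\zeta|)$ for
$\operatorname{Re}\zeta\ge\eta>0$. With Lemma \ref{root} and (H3), this shows
that $\lambda$ is smooth on $(0,u_1]$ and that $\vs$ is continuous, also at $0$.

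We use two $\ell^1(\Z^d)$-valued kernels,
$K^\gamma(t)\doteq J_\gamma*K(t,\cdot)$ and its simplification $K(t)J_\gamma$.
Since $j$ is Lipschitz, (\ref{poly}) gives
\begin{equation}
\|K^\gamma(t)-K(t)J_\gamma\|_1
+\gamma^{-d}\sup_x|\langle\tau_tm_x,m_0\rangle-S(t)J_\gamma(x)|
\le C\gamma(1+|t|)^C\ .\label{simp}
\end{equation}
For a kernel $\mathsf K$ and $g=g_c\e^u$, the \emph{resolvent kernel} $R_u$ is
the solution of $R_u=\mathsf K+g\,\mathsf K\star R_u$. Put
\[
\langle u\rangle\doteq1+\max\{-u,0\}\ ,\qquad\eta_u\doteq\eta\langle u\rangle^{-2}\ .
\]

\begin{lemma}[Resolvent kernels at constant coupling]\label{res}\mbox{ }\newline
Let $\eta>0$. The constants below may depend on $\eta$.\newline
\emph{(i)} If $\mathsf K$ is $K^\gamma$ or $KJ_\gamma$ on $\Z^d$, or $KJ$ on
$\R^d$, then
\[
\|R_u(t)\|_1\le C\langle u\rangle^C\e^{(\vs(u)+\eta_u/3)t}\ ,\qquad
u\le u_1\ ,\ t\ge0\ .
\]
\emph{(ii)} For the scalar kernel $\mathsf K=K$ we have
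$R_u(t)=c_u\e^{\lambda(u)t}+O(\e^{\eta t/2})$ with $c_u\ne0$. This is uniform
for $u$ in compact subsets of $(0,u_1]$ on which $\vs>\eta$.
\end{lemma}

\begin{proof}
(i) Suppose that $|a|\le C$ and $|1-a\theta|\ge c$ for $\theta\in[0,1]$. We
claim that $1-aJ_\gamma$ has a convolution inverse, bounded in $\ell^1$
uniformly in $\gamma$. Indeed, the Chebyshev expansion
$(1-a\theta)^{-1}=\sum_nc_nP_n(\theta)$ on $[0,1]$ has $\deg P_n=n$,
$|P_n|\le1$ and $|c_n|\le C\e^{-cn}$. Since
$\hat J_\gamma=\hat j_\gamma^2\in[0,1]$, the function $J_\gamma*P_n(J_\gamma)$
has $\ell^2$ norm at most $C\gamma^{d/2}$. Its support has at most
$C(n+1)^d\gamma^{-d}$ points, so its $\ell^1$ norm is at most $C(n+1)^{d/2}$.
The inverse is $1+a\sum_nc_nJ_\gamma*P_n(J_\gamma)$. The same argument works on
$\R^d$.

Fix $\eta'>0$. By (H3) and compactness, the claim applies to $a=g\chi(\zeta)$,
uniformly for $\operatorname{Re}\zeta\ge\vs(u)+\eta'$. Let
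$\tilde{\mathsf K}(\zeta)=O((1+|\zeta|)^{-1})$ be the Laplace transform of
$\mathsf K$. By (\ref{simp}), $1-g\tilde{\mathsf K}(\zeta)$ also has a uniformly
bounded inverse in that half-plane. In
\begin{equation}
\tilde R_u=\tilde{\mathsf K}+g\tilde{\mathsf K}^2(1-g\tilde{\mathsf K})^{-1}
\label{lap}
\end{equation}
the second term is $O((1+|\zeta|)^{-2})$. Laplace inversion gives
$\|R_u(t)\|_1\le C\e^{(\vs(u)+\eta')t}$, which proves (i) for bounded $u$. For
very negative $u$ we have
\[
g\int_0^\infty\|\mathsf K(t)\|_1\e^{-\eta_ut/3}\dd t
\le C\e^u\langle u\rangle^C\le\tfrac12\ ,
\]
and the Neumann series gives the bound.

(ii) In the inversion of (\ref{lap}), move the contour to
$\operatorname{Re}\zeta=\eta/2$. By Lemma \ref{root} it crosses exactly one
pole, which is simple.
\end{proof}

\subsection{Construction of the Unstable Manifold}\label{s53}

Let $k$ be a field decaying exponentially at $-\infty$. For local $b$,
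\[
\partial_{s'}\big(\tau_{s'-s}\tau^k_{s,s'}b\big)
=-k_{s'}\cdot\tau_{s'-s}\nabla\tau^k_{s,s'}b\ ,
\]
which is integrable at $-\infty$ by (\ref{Dn}). Hence
$\tau_{s'-s}\tau^k_{s,s'}$ converges strongly to a $*$-homomorphism commuting
with translations. The state $\omega^k_s$ exists and is the composition of
$\omega$ with this map. It inherits spatial mixing from $\omega$, so it is
ergodic.

For two such fields, Duhamel's formula gives
\begin{equation}
\omega^k_s(b)-\omega^{k'}_s(b)
=\int_{-\infty}^s(k_r-k'_r)\cdot\omega^k_r(\nabla\tau^{k'}_{s,r}b)\,\dd r\ .
\label{duh}
\end{equation}
In particular, $|\omega^k_s(b)-\omega(b)|\le\|b\|_\D\,(\varpi\star|k|)_s$. By
symmetry of $\omega$,
\begin{equation}
z\cdot\omega(\nabla\tau_t\fa)=K(t)z\ ,\qquad z\in\K\ .\label{kubo}
\end{equation}
By (\ref{Dn}), (\ref{second}) and (\ref{duh}), the remainder
$\mathcal R[k]_s\doteq\omega^k_s(\fa)-(K\star k)_s$ therefore obeys
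\begin{equation}
|\mathcal R[k]-\mathcal R[k']|\le
(\varpi\star|k-k'|)\,\big(\varpi\star(|k|+|k'|)\big)\ .\label{quad}
\end{equation}

\begin{proof}[Proof of Proposition \ref{man}]
The function $\e^{\lambda_*s}$ solves $k=g_*K\star k$. For fields with
$k_s-g_*\e^{\lambda_*s}=O(\e^{3\vs_*s/2})$, Equation (\ref{sc}) is thus
equivalent to
\[
k=g_*\e^{\lambda_*s}+g_*\mathcal R[k]+g_*^2R_{u_*}\star\mathcal R[k]\ ,
\]
with the scalar resolvent kernel. Consider the ball
$\sup_{s\le s_0}\e^{-3\vs_*s/2}|k_s-g_*\e^{\lambda_*s}|\le1$. By (\ref{quad})
and Lemma \ref{res} (ii), the last two terms are $O(\e^{2\vs_*s})$ on this ball,
with Lipschitz constant $O(\e^{\vs_*s_0})$. For very negative $s_0$ there is
therefore a unique fixed point. By (\ref{duh}),
$|\omega^k(\fa)-\omega^{k'}(\fa)|\le\varpi\star|k-k'|$, so Picard iteration
extends it uniquely to $\R$.

Assertions (i) and (ii) now follow from
$\omega_s^{\phi k}=\omega^k_s\circ\Theta_\phi$ and from covariance under time
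shifts. For (iii), suppose that $\omega^{\phi k}_{s_1}=\omega^k_{s_1}$. Duhamel's
formula, run backwards from $s_1$, gives
$|k_s-\phi k_s|\le\int_s^{s_1}\varpi(r-s)|k_r-\phi k_r|\dd r$ for $s\le s_1$. By
Gr\"onwall's lemma $k=\phi k$ there, so $\phi=1$.
\end{proof}

\subsection{Linearized Dynamics along the Ramp}

For $\eta>0$ and $t_0\le s\le t\le u_1T$, put
\[
\bar\vs(t)\doteq\vs(t/T)+\eta_{t/T}\ ,\qquad
W(t,s)\doteq\exp\int_s^t\bar\vs(r)\dd r\ .
\]
The function $\bar\vs$ is nondecreasing. Hence, for any fixed $c>0$ and with
$u=s/T$,
\begin{equation}
\varpi(t-s)\le C\e^{C\langle u\rangle^{2/3}}W(t,s)^c\ ,\qquad
g(s)\,\e^{C\langle u\rangle^{2/3}}\le C'\bar\vs(s)\ ,\qquad
\int_{t_0}^t\frac{\bar\vs(s)\,\dd s}{W(t,s)^c}\le\frac1c\ .\label{W}
\end{equation}
Let $\Gamma(t,s)\in\ell^1(\Z^d)$ solve
\[
\Gamma(t,s)=K^\gamma(t-s)+\int_s^tg(r)\,\Gamma(t,r)*K^\gamma(r-s)\,\dd r\ .
\]
Define $\Gamma^\circ$ in the same way from $KJ_\gamma$, and the scalar kernel
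$\Gamma_0$ from $K$. By the Neumann series, each of them also solves the
equation in which the two factors under the integral exchange their time
arguments.

\begin{lemma}[Response along the ramp]\label{ramp}\mbox{ }\newline
For every $\eta>0$,
\[
\|\Gamma(t,s)\|_1+\|\Gamma^\circ(t,s)\|_1\le C\langle s/T\rangle^CW(t,s)\ ,\qquad
\|\Gamma(t,s)-\Gamma^\circ(t,s)\|_1\le\gamma T^CW(t,s)\ .
\]
\end{lemma}

\begin{proof}
Freeze the coupling at $g(s)$ and put $u=s/T$. Then
\[
\Gamma(t,s)=R_u(t-s)+\int_s^t(g(r)-g(s))\,\Gamma(t,r)*R_u(r-s)\,\dd r\ .
\]
Since $u\ge-2\log T$, we have $1/T\le\eta_u/3$. Thus
$g(r)-g(s)\le g(s)T^{-1}(r-s)\e^{\eta_u(r-s)/3}$. Use the supremum norm in $s$
with weight $\langle u\rangle^CW(t,s)$, where $C$ is the exponent in Lemma
\ref{res} (i). In this norm the first term is bounded, and the integral operator
has norm at most $C'T^{-1}\sup_{u\le u_1}\e^u\langle u\rangle^{C+4}=o(1)$. This
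proves the first bound. The kernel $\Gamma^\circ$ is treated in the same way.

The second bound follows from (\ref{simp}) and the identity
$\Gamma-\Gamma^\circ=(1+\Gamma g)(K^\gamma-KJ_\gamma)(1+g\Gamma^\circ)$ between
Volterra operators.
\end{proof}

The uniform mode is described in $L^2(\nu_0)$. Let $e_t(E)\doteq\e^{-\ii Et}$,
and let $F$ be the solution, bounded near $-\infty$, of
\begin{equation}
F(t)=e_t+\int_{-\infty}^tg(r)K(t-r)F(r)\,\dd r\ .\label{F}
\end{equation}
It exists and is unique, because $K$ is bounded and $g$ is integrable at
$-\infty$. Put $V(t)\doteq\|F(t)\|_{L^2(\nu_0)}$.

\begin{lemma}[Growth of the uniform mode]\label{zero}\mbox{ }\newline
\emph{(i)} $\log V(t)\le TI(t/T)+o(T)$, uniformly for $t\le u_1T$.\newline
\emph{(ii)} Uniformly for $u=t/T$ in compact subsets of $(0,u_1)$ and for
bounded $s$,
\[
\log V(t)=TI(u)+o(T)\ ,\qquad\|F(t+s)-\e^{\lambda(u)s}F(t)\|=o(V(t))\ .
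\]
\end{lemma}

\begin{proof}
(i) $V$ is bounded for $t\le t_0$, and so is the part $r\le t_0$ of the integral
in (\ref{F}). Since $|\Gamma_0|\le\|\Gamma^\circ\|_1$, Lemma \ref{ramp} gives
$V(t)\le T^CW(t,t_0)$ for $t\geq t_0$. Now use that $\eta$ is arbitrary.

(ii) \underline{Step 1: Growth persists once it has started.} Fix
$0<u'<u''<u_1$ and $0<\eta<\vs(u')/2$, and put $t'=u'T$. Let $Y$ be a continuous
function with values in a Hilbert space, such that
\[
Y(t)=f(t)+\int_{t'}^tg(r)K(t-r)Y(r)\,\dd r\ ,\qquad\|f(t)\|\le\bar f\ .
\]
Fix $t\in[t',u''T]$ and freeze the coupling at $g(t)$. With the scalar kernel
$R=R_{t/T}$, and for $0\le s\le1$,
\[
Y(t+s)=f(t+s)+\int_{t'}^{t+s}R(t+s-r)\big[g(t)f(r)+(g(r)-g(t))Y(r)\big]\dd r\ .
\]
Write $\lambda=\lambda(t/T)$. Lemma \ref{res} (ii) gives
$R(x+s)-\e^{\lambda s}R(x)=O(\e^{\eta x/2})$. Moreover,
$|g(r)-g(t)|\le C|t-r|/T$, and Gr\"onwall's lemma gives
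$\|Y(t+s)\|\le C(\bar f+\int_{t'}^t\|Y\|)$. Therefore
\begin{equation}
\|Y(t+s)-\e^{\lambda s}Y(t)\|\le C\bar f\,\e^{\eta(t-t')}
+\frac CT\sup_{t'\le r\le t}\e^{\eta(t-r)}\|Y(r)\|\ .\label{cone}
\end{equation}
Put $y(t)\doteq\e^{-\eta(t-t')}\|Y(t)\|/\bar f$, so that $y(t')\le1$. Suppose
that $y$ reaches a large constant $y_0$, for the first time at $t_1$. Whenever
$y(t)\ge y_0$ and $\sup_{r\le t}y(r)\le2y(t)$, Inequality (\ref{cone}) gives
\[
y(t+s)=y(t)\,\e^{(\vs(t/T)-\eta)s}\big(1+O(y_0^{-1}+T^{-1})\big)\ ,\qquad
0\le s\le1\ .
\]
For large $y_0$ and $T$, both conditions then hold at $t+1$, and
$y(t+1)\ge\e^{\vs(u')/4}y(t)$. They hold at $t_1$. By induction and
(\ref{cone}),
\begin{equation}
\|Y(t+s)-\e^{\lambda s}Y(t)\|\le C\big(\e^{-c(t-t_1)}+T^{-1}\big)\|Y(t)\|\ ,
\qquad t_1\le t\le u''T\ .\label{grow}
\end{equation}

\noindent\underline{Step 2: Lower bound on the response.} Take
$Y=\Gamma_0(\cdot,t')$ and $\bar f=\|K\|_\infty$. For fixed $x$,
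$\Gamma_0(t'+x,t')\to R_{u'}(x)$ as $T\to\infty$. By Lemma \ref{res} (ii), $t_1$
exists and $t_1-t'$ is bounded. Hence (\ref{grow}) gives
\[
\log|\Gamma_0(uT,t')|\ge T\big(I(u)-I(u')\big)-o(T)\ ,\qquad t_1\le uT\le u''T\ .
\]

\noindent\underline{Step 3: The uncertainty principle.} Let $\mathbf K$ be the
Volterra operator with kernel $K(t-r)\mathbf 1[r<t]$ on
$L^2((-\infty,u_1T],g(r)\dd r)$. By (\ref{spec}),
$\ii\int e_t\bar e_r\,\dd\mu$ is the kernel of $\mathbf K-\mathbf K^*$. Since
$F=(1-\mathbf K)^{-1}e$, the function $\ii\int F(t)\overline{F(r)}\dd\mu$ is the
kernel of
\[
(1-\mathbf K)^{-1}(\mathbf K-\mathbf K^*)(1-\mathbf K^*)^{-1}
=(1-\mathbf K)^{-1}-(1-\mathbf K^*)^{-1}\ .
\]
For $t>r$ this kernel is $\Gamma_0(t,r)$. As $|\mu|\le2\nu_0$, we get
$|\Gamma_0(t,t')|\le2V(t)V(t')$. By Step 2 and (i),
$\log V(uT)\ge T(I(u)-2I(u'))-o(T)$. Letting $u'\to0$ proves the first claim of
(ii).

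\noindent\underline{Step 4: Conclusion.} Take $Y=F$ in Step 1. By (i) we may
choose $\bar f=\exp(TI(u')+o(T))$. Given $u_2\in(0,u'')$, choose $u'$ and $\eta$
so small that $I(u')+\eta u_1<I(u_2/2)$. By Step 3, $t_1\le u_2T/2$. Then
(\ref{grow}) proves the second claim on $[u_2,u'']$ for $s\in[0,1]$. Iteration
extends it to bounded $s$.
\end{proof}

We can now define the time of Theorem \ref{main}:
\begin{equation}
t_\gamma\doteq\min\big\{t:\ V(t)^2=(2\pi)^{d/2}\xi_\gamma^d\big\}\ .\label{tg}
\end{equation}
By Lemma \ref{zero} and (\ref{scales}), $t_\gamma/T\to u_*$. From now on $\eta$
is fixed, so small that
\begin{equation}
\int_u^{u_*}\eta_v\,\dd v\le\frac{I(u_*)-I(u)}{10d}\qquad\text{for all }u\le u_*\ .
\label{eta}
\end{equation}
In particular, $\eta\le\vs_*/10$ and
\begin{equation}
W(t_\gamma,t_0)\le\gamma^{-d/2-1/20-o(1)}\ .\label{total}
\end{equation}
The size of the fluctuations will be bounded by the envelope
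\[
\epsilon(t)\doteq W(t_\gamma,t)^{-3/4}\le1\ ,\qquad t_0\le t\le t_\gamma\ .
\]

By Lemma \ref{atoms} (ii), $\mathcal KB\doteq\sum_x\omega(\nabla_xB)\cdot m_x$
defines a bounded operator on $\B$. The \emph{linearized dynamics} $\LL_{t,s}$
is the Dyson series solving
\begin{equation}
\LL_{t,s}=\tau_{t-s}+\int_s^tg(r)\,\tau_{r-s}\mathcal K\LL_{t,r}\,\dd r
=\tau_{t-s}+\int_s^tg(r)\,\LL_{r,s}\mathcal K\tau_{t-r}\,\dd r\ .\label{dyson}
\end{equation}
It satisfies $\LL_{r,s}\LL_{t,r}=\LL_{t,s}$ and $\omega\circ\LL_{t,s}=\omega$. We
extend these maps complex-linearly. By symmetry of $\omega$,
$\mathcal K\tau_tm_x=\sum_yK^\gamma(t,x-y)m_y$, and therefore
\begin{equation}
\LL_{t,s}m_x=\tau_{t-s}m_x+\int_s^tg(r)\sum_y\Gamma(t,r;x-y)\,\tau_{r-s}m_y\,\dd r\ .
\label{Lm}
\end{equation}
Put $Z_x(t)\doteq\LL_{t,t_0}m_x$ and
\[
|B|_t\doteq\sigma(\LL_{t,t_0}B)+\gamma^{2d/3}\sup_{t_0\le s\le t}\|\LL_{t,s}B\|_\B\ .
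\]

\begin{proposition}[Linear fluctuations]\label{lin}\mbox{ }\newline
\emph{(i)} For $t_0\le s\le t\le t_\gamma$, the norm of $\LL_{t,s}$ on $\B$
satisfies
\[
g(s)\|\LL_{t,s}\|\le C\bar\vs(s)W(t,s)\ ,\qquad
\gamma^{2d/3}\|\LL_{t,s}\|\le\gamma^{1/10}\epsilon(t)\ .
\]
\emph{(ii)} If $s,s'\le0$ are fixed and $x/\xi_\gamma\to\mathbf r$, then
\[
\langle Z_x(t_\gamma+s),Z_0(t_\gamma+s')\rangle\to
\e^{\lambda_*s+\bar\lambda_*s'}\e^{-|\mathbf r|^2/2}\ .
\]
\emph{(iii)} $|B|_t\le C\epsilon(t)\|B\|_\B$ for $t_0\le t\le t_\gamma$.
\end{proposition}

\begin{proof}
(i) Let $u=s/T$. Lemma \ref{atoms} (i), Lemma \ref{ramp}, (\ref{W}) and
(\ref{Lm}) give
$\|\LL_{t,s}m^\alpha_x\|_\B\le C\e^{C\langle u\rangle^{2/3}}W(t,s)$. The second
form of (\ref{dyson}) extends this to $\|\LL_{t,s}\|$, with larger constants.
The first claim follows from (\ref{W}). The second follows from the first,
(\ref{total}) and $g(s)\ge g_cT^{-2}$, because $d/6-1/20>1/10$.

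(ii) Insert (\ref{Lm}) into the covariance. Replace $\Gamma$ by $\Gamma^\circ$,
and $\langle\tau_rm_y,m_0\rangle$ by $S(r)J_\gamma(y)$. By (\ref{simp}), Lemma
\ref{ramp} and (\ref{total}), the error is at most
$\gamma^{d+1}T^CW(t,t_0)W(t',t_0)\le\gamma^{1/2}\epsilon(t)\epsilon(t')$.
Fourier transformation gives
\begin{equation}
\langle Z_x(t),Z_0(t')\rangle=\int_{[-\pi,\pi]^d}\frac{\dd p}{(2\pi)^d}\,
\e^{\ii px}\,\theta\int F_\theta(t)\overline{F_\theta(t')}\,\dd\nu_0
+O\big(\gamma^{1/2}\epsilon(t)\epsilon(t')\big)\ .\label{cov}
\end{equation}
Here $\theta=\hat J_\gamma(p)$ and
$F_\theta(t)=e_t+\theta\int_{t_0}^tg(r)K(t-r)F_\theta(r)\dd r$.

Let $\theta>0$ and $s_\theta\doteq T\log\theta\le0$. Since
$\theta g(r)=g(r+s_\theta)$, the same equation with $t_0$ replaced by $-\infty$
is solved by $F^\infty_\theta(t)=e_{-s_\theta}F(t+s_\theta)$. The part $r\le t_0$
of its integral term equals $O_\theta e_t$, where
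\[
O_\theta\psi\doteq\ii\theta\int_{-\infty}^{t_0}g(r)
\Big(\int\psi\,\bar e_r\,\dd\mu\Big)F_\theta^\infty(r)\,\dd r\ .
\]
This operator on $L^2(\nu_0)$ has norm at most $CTg(t_0)=O(1/T)$. By linearity,
$F_\theta^\infty(t)=(1+O_\theta)F_\theta(t)$. Thus
\begin{equation}
F_\theta(t)=e_{-s_\theta}F(t+s_\theta)+O\big(T^{-1}V(t+s_\theta)\big)\ .
\label{shift}
\end{equation}

Choose $u_2\in(0,u_*)$ with $\vs(u_2)>0.9\,\vs_*$. For
$u_2T\le t\le t_\gamma$, Lemma \ref{zero} gives
\[
V(t+s_\theta)\le CV(t)\,(\theta^{cT}+\e^{-cT})\ .
\]
Since $J_\gamma\ge c\gamma^d$ on a cube of side $c/\gamma$, we have
$1-\hat J_\gamma(p)\ge c\min\{1,|p/\gamma|^2\}$. Also,
$\int\hat J_\gamma\,\dd p\le C\gamma^d$. For $M\geq0$, the region
$|p|\ge M/\xi_\gamma$ therefore contributes to (\ref{cov}) at most
\begin{equation}
C\,\xi_\gamma^{-d}\,V(t)V(t')\,\big(\e^{-cM^2}+o(1)\big)\ .\label{tail}
\end{equation}
For $p=p'/\xi_\gamma$ with bounded $p'$, Taylor expansion and (\ref{scales}) give
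$s_\theta\to-|p'|^2/(4\vs_*)$. By (\ref{shift}), Lemma \ref{zero} (ii) and
(\ref{tg}), the covariance converges to
\[
\e^{\lambda_*s+\bar\lambda_*s'}(2\pi)^{-d/2}
\int\e^{\ii p'\mathbf r}\e^{-|p'|^2/2}\,\dd p'\ .
\]

(iii) We first show that $\sigma(Z_0(t))\le C\epsilon(t)$. For $t\ge u_2T$, use
(\ref{tail}) with $M=0$. It suffices to note that
$V(t)/V(t_\gamma)\le C\e^{-0.9\vs_*(t_\gamma-t)}\le C\epsilon(t)$, because
$\bar\vs\le1.2\,\vs_*$ up to time $t_\gamma$. For $t\le u_2T$, Lemma \ref{zero}
(i) and (\ref{shift}) bound the integral in (\ref{cov}) by
\[
\exp\big(-2T(I(u_*)-I(t/T))+o(T)\big)\ .
\]
This is at most $\epsilon(t)^2$, by (\ref{eta}).

Next, the second form of (\ref{dyson}) gives
\[
\sigma(\LL_{t,t_0}B)\le\sigma(B)+\|B\|_\B\int_{t_0}^tg(r)\varpi(t-r)\epsilon(r)\,\dd r\ .
\]
The integral is at most $C\epsilon(t)$, by (\ref{W}) with $c=3/8$. By (\ref{cum})
and (\ref{total}),
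$\sigma(B)\le C\gamma^{d/2}\|B\|_\B\le C\epsilon(t)\|B\|_\B$. The remaining term
of $|B|_t$ is bounded in (i).
\end{proof}

\subsection{Closure of the Moment Hierarchy}

The next theorem compares the true and the linearized dynamics up to the time
$t_\gamma$, with constants independent of $\gamma$.

\begin{theorem}[Nonlinear estimate up to the onset of order]\label{hier}
\mbox{ }\newline
For each $n\ge1$ there is $C_n$ such that, for $t_0\le t\le t_\gamma$ and
$\|B_1\|_\B,\ldots,\|B_n\|_\B\le1$,
\[
\Big\|\tau^\gamma_{t,t_0}(\hat B_1\cdots\hat B_n)
-\prod_{i=1}^n\big(\LL_{t,t_0}B_i-\omega(B_i)\big)\Big\|_\omega
\le C_n\,\epsilon(t)^{3/2}\Big(\max_i|B_i|_t+\epsilon(t)^{3/2}\Big)^{n-1}\ .
\]
\end{theorem}

\begin{proof}
\underline{Step 1: The hierarchy.} On $\B$, the generator of (\ref{ham}) at time
$s$ is
\[
B\mapsto\delta B+g(s)\sum_{x,\alpha}m_x^\alpha\circ\nabla^\alpha_xB\ .
\]
This is exact on atoms. It extends to $\B$ because both terms are bounded from
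$\B$ to $\U$. Fix $t$ and put $B_i(s)\doteq\LL_{t,s}B_i$. This function is
continuous in $\B$ and differentiable in $\U$, with derivative
$-(\delta+g(s)\mathcal K)B_i(s)$. Its mean $\omega(B_i(s))$ is constant. Hence
\begin{equation}
\partial_s\,\tau^\gamma_{s,t_0}\big(\hat B_1(s)\cdots\hat B_n(s)\big)
=g(s)\sum_{l=1}^n\sum_{x,\alpha}\tau^\gamma_{s,t_0}
\Big(\hat B_1(s)\cdots\big(m_x^\alpha\circ\widehat{\nabla_x^\alpha B_l(s)}\big)
\cdots\hat B_n(s)\Big)\ .\label{H}
\end{equation}
Write $\|A\|_s\doteq\|\tau^\gamma_{s,t_0}A\|_\omega$, and note that
$\|A'A\|_s\le\|A'\|\,\|A\|_s$.

\noindent\underline{Step 2: A family of norms.} Let $P\ge2$ and $A_1,A_2>0$ be
constants, to be chosen in Step 4. Put $\psi(y)\doteq A_1y^{3/2}+(A_2y)^P$ and
\[
\NN_{n,t}(B)\doteq C_1n^\kappa|B|_t
+\int_{t_0}^tg(s)\,\|\LL_{t,s}B\|_\B\,\psi\big(n^\kappa\epsilon(s)\big)\,\dd s\ ,
\]
with $C_1,\kappa$ from Lemma \ref{init}. Clearly,
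\begin{equation}
\NN_{n,t}\le\NN_{n+1,t}\le(1+1/n)^{\kappa P}\NN_{n,t}\ .\label{N1}
\end{equation}
By (\ref{W}), for $a>4/3$ we have
$\int_{t_0}^t\bar\vs(s)W(t,s)\epsilon(s)^a\dd s\le\epsilon(t)^a/(3a/4-1)$.
Proposition \ref{lin} (i) and (iii) therefore give
\begin{equation}
n^\kappa\gamma^{2d/3}\|B\|_\B\le\NN_{n,t}(B)\le v\big(n^\kappa\epsilon(t)\big)\|B\|_\B\ ,
\quad v(y)\doteq C_2\Big(y+A_1y^{3/2}+\frac{(A_2y)^P}P\Big)\ .\label{N2}
\end{equation}
The constant $C_2$ does not depend on $P,A_1,A_2$. Let $Q\ge1$ be the least
number such that
\begin{equation}
\|\hat B_1\cdots\hat B_n\|_t\le Q\prod_{i=1}^n\NN_{n,t}(B_i)\label{Q}
\end{equation}
for all $n\ge1$, $t\in[t_0,t_\gamma]$ and $B_i\in\B$. It is finite, because by
(\ref{N2}) the ratio of the left-hand side to the product is at most
$(2n^{-\kappa}\gamma^{-2d/3})^n$. We shall prove that $Q\le2$.

\noindent\underline{Step 3: Two bounds on the nonlinear term.} Let $Y$ be an
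atom of range $L$. Let $A$ be a product, in any order, of $\hat Y$, $m_x^\alpha$
and the $n-1$ factors $\hat B_i(s)$ with $i\ne l$. Abbreviate
\[
\Pi_l\doteq\prod_{i\ne l}\NN_{n,s}(B_i(s))\ ,\qquad v=v(n^\kappa\epsilon(s))\ .
\]
Applying (\ref{Q}) to all $n+1$ factors, and then (\ref{N1})--(\ref{N2}), we get
\begin{equation}
\|A\|_s\le C\,4^{\kappa P}Q\,\Pi_l\,v^2\,w(L)\ .\label{b1}
\end{equation}
Alternatively, move $\hat Y$ to the left by means of the identity
\[
X_1\cdots X_{n'}\hat Y=\sum_{\mathcal I\subseteq\{1,\ldots,n'\}}
\mathrm{ad}_{\mathcal I}(\hat Y)\prod_{i\notin\mathcal I}X_i\ ,
\]
where $\mathrm{ad}_{\mathcal I}$ is the nested commutator with the $X_i$,
$i\in\mathcal I$. Bound this commutator in operator norm by Lemma \ref{atoms}
(iii), and the remaining product by (\ref{Q}) and (\ref{N1}). A factor $\hat B$
inside the commutator costs $Cn^{4d}\gamma^d\|B\|_\B\le\NN_{n,s}(B)/n$, by
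(\ref{N2}). The sum over $\mathcal I$ thus produces at most the factor
$(1+1/n)^n$, and
\begin{equation}
\|A\|_s\le C\,Q\,\Pi_l\,v\,w(L)^{1/2}\ .\label{b2}
\end{equation}
We use either (\ref{b2}) or the geometric mean of (\ref{b1}) and (\ref{b2}).
Both grow at most like $w(L)^{3/4}$, and $(1+L)^dw(L+C)^{3/4}\le C'w(L)$.
Decompose $B_l(s)$ into atoms and apply Lemma \ref{atoms} (ii). It follows that
the $l$-th term of (\ref{H}), summed over $x$ and $\alpha$, has
$\|\cdot\|_\omega$-norm at most
\begin{equation}
Q\,g(s)\,\|B_l(s)\|_\B\,\Pi_l\cdot C_3\min\{v,\ 2^{\kappa P}v^{3/2}\}\ .\label{b3}
\end{equation}
The constant $C_3$ does not depend on $n,P,A_1,A_2$.

\noindent\underline{Step 4: Choice of the constants.} Put
\[
P\doteq\max\{2,8C_2C_3\}\ ,\qquad A_1\doteq2^{\kappa P+1}C_3(4C_2)^{3/2}\ .
\]
Then take $A_2$ so large that $A_1y^{3/2}\le y+(A_2y)^P/P$ for all $y\ge0$. This
is possible since $1<3/2<P$. Now $v(y)\le4C_2\max\{y,(A_2y)^P/P\}$. Whichever
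term is the larger,
\begin{equation}
C_3\min\{v(y),\ 2^{\kappa P}v(y)^{3/2}\}\le\psi(y)/2\ .\label{choice}
\end{equation}

\noindent\underline{Step 5: Conclusion.} Define
\[
\mathfrak n_i(s)\doteq C_1n^\kappa|B_i|_t
+\int_{t_0}^sg(r)\,\|B_i(r)\|_\B\,\psi(n^\kappa\epsilon(r))\,\dd r\ .
\]
The cocycle property gives $\NN_{n,s}(B_i(s))\le\mathfrak n_i(s)$, with equality
at $s=t$. By (\ref{b3}) and (\ref{choice}), the right-hand side of (\ref{H}) has
norm at most $\frac Q2\partial_s\prod_i\mathfrak n_i(s)$. Therefore
\begin{equation}
\big\|\tau^\gamma_{t,t_0}(\hat B_1\cdots\hat B_n)
-\hat B_1(t_0)\cdots\hat B_n(t_0)\big\|_\omega
\le\frac Q2\Big(\prod_i\mathfrak n_i(t)-\prod_i\mathfrak n_i(t_0)\Big)\ .\label{fin}
\end{equation}
By (\ref{mom}),
$\|\hat B_1(t_0)\cdots\hat B_n(t_0)\|_\omega\le\prod_i\mathfrak n_i(t_0)$. So
(\ref{Q}) holds with $1+Q/2$ in place of $Q$, which forces $Q\le2$. Finally,
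$\mathfrak n_i(t)-\mathfrak n_i(t_0)\le C_n\epsilon(t)^{3/2}\|B_i\|_\B$, as in
(\ref{N2}). Inserting this into (\ref{fin}) proves the theorem.
\end{proof}

\subsection{Identification of the Classical Limit}\label{s56}

Fix a sequence $\gamma\to0$, a free ultrafilter on it, and sites $x_i$ as in
Theorem \ref{main}. Consider the $C^*$-algebra of bounded sequences in $\U$
modulo null sequences. For $f\in C_c(\R^d)$, $b\in\U$ and $s\in\R$, let
$X^i_s(f,b)$ be the class of
\[
\tau^\gamma_{t_\gamma+s,t_0}\Big(\gamma^d\sum_xf(\gamma x)\,\alpha_{x+x_i}(b)\Big)\ .
\]
It is bilinear in $(f,b)$ and continuous in $s$, with norm at most
$\|f\|_1\|b\|$.

These elements commute. To see this, write (\ref{ham}) as a sum of terms
$\Psi_Z$. For $t\leq u_1T$, both $|Z|$ and $\sum_{Z\ni x}\|\Psi_Z\|$ are bounded
uniformly in $\gamma$. For local $b'$ and $t\ge t'$, let $\mathcal C_x(Z,t)$ be
the supremum of $\|[\tau^\gamma_{t,t'}A,\alpha_xb']\|$ over the unit ball of
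$\U_Z$. The basic inequality behind the Lieb--Robinson bounds \cite{HK,BPLR} is
\[
\mathcal C_x(Z,t)\le\mathcal C_x(Z,t')
+2\int_{t'}^t\sum_{Z'\cap Z\ne\emptyset}\|\Psi_{Z'}(r)\|\,\mathcal C_x(Z',r)\,\dd r\ .
\]
Sum over $x$ and take the supremum over sets $Z$ of bounded cardinality. The
result is finite for each $\gamma$, and Gr\"onwall's lemma bounds it by
$C\e^{C(t-t')}$. For local $b,b'$, the commutator of two of the above averages
is therefore $O(\gamma^d)$.

Thus the $X^i_s(f,b)$ generate a separable, commutative, unital $C^*$-algebra.
The limit of $\omega$ along the ultrafilter is a probability measure on its
spectrum. We regard the $X^i_s(f,b)$ as random variables, with $L^p$ norms
$\|\cdot\|_p$. For $y\in\R^d$ put
\[
m^i_s(y)\doteq X^i_s\big(j(y-\cdot),\fa\big)\ ,\qquad
h^i_s(y)\doteq g_*X^i_s\big(J(y-\cdot),\fa\big)=g_*\,(j*m^i_s)(y)\ .
\]
The first of these is the class of
$\tau^\gamma_{t_\gamma+s,t_0}(m_{x_i+\lfloor y/\gamma\rfloor})$.

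\begin{lemma}[Gaussian data at time $-\infty$]\label{seed}\mbox{ }\newline
There are random variables $(G_i)_i$, with the law of $(G(\mathbf r_i))_i$, such
that for all $s\le0$, $y\in\R^d$ and $p<\infty$,
\[
\|m^i_s(y)\|_p\le C_p\,\e^{\vs_*s}\ ,\qquad
\|m^i_s(y)-\e^{\lambda_*s}G_i\|_2\le C\,\e^{9\vs_*s/8}\ .
\]
Moreover, $\|X^i_s(f,b)-\omega(b)\int f\|_2\le C_f\|b\|_\D\,\e^{3\vs_*s/4}$.
\end{lemma}

\begin{proof}
At $t=t_\gamma+s$ we have $\limsup\epsilon(t)\le\e^{3\vs_*s/4}$. The last
assertion thus follows from Theorem \ref{hier} with $n=1$ and Proposition
\ref{lin} (iii), applied to real and imaginary parts.

Let $B$ be a real linear combination of finitely many $m_x^\alpha$, at sites
$x=x_i+\lfloor y/\gamma\rfloor$. By Proposition \ref{lin} (i)--(ii),
$\limsup|B|_t\le C\e^{\vs_*s}$ and $\gamma^{2d/3}\|\LL_{t,t_0}B\|_\B\to0$. By
(\ref{cum}), all cumulants of $\LL_{t,t_0}B$ of order at least three tend to
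zero. Its variance is determined by Proposition \ref{lin} (ii) and, for
$\K=\mathbb C$, by the relation $\langle Z_x,Z_{x'}^*\rangle=0$, which follows
from symmetry. Its moments therefore converge to those of the corresponding
combination of the variables $\e^{\lambda_*s}G(\mathbf r_i)$. By Theorem
\ref{hier}, the limit of $\omega^\gamma_t(B^n)$ differs from this Gaussian
moment by at most
\begin{equation}
C_n\,\e^{(n+1/8)\vs_*s}\ .\label{gauss}
\end{equation}
This proves the first bound.

Theorem \ref{hier} with $n=1$, and Proposition \ref{lin} (ii) with
$\mathbf r=0$, give
\[
\|\e^{-\lambda_*s}m^i_s(y)-\e^{-\lambda_*s'}m^i_{s'}(y')\|_2
\le C(\e^{\vs_*s/8}+\e^{\vs_*s'/8})\ .
\]
Hence $\e^{-\lambda_*s}m_s^i(y)$ has an $L^2$ limit $G_i$ as $s\to-\infty$, which
does not depend on $y$, and the second bound holds. By the first bound, the
convergence holds in every $L^p$. By (\ref{gauss}), $(G_i)_i$ has the stated
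Gaussian moments, and these determine its law.
\end{proof}

\begin{proposition}[The limit lies on the unstable manifold]\label{ident}
\mbox{ }\newline
For all $s,f,b$, almost surely
$X^i_s(f,b)=\rho_{\e^{\lambda_*s}G_i}(b)\int f$.
\end{proposition}

\begin{proof}
We drop the index $i$ from $X$ and $h$. By continuity we may take $b$ local.

\noindent\underline{Step 1: The limit equation.} Put
$\tilde m_x\doteq\sum_yJ_\gamma(x-y)\fa_y$. The generator of (\ref{ham}) maps
$\alpha_xb$ to
\[
\alpha_x(\delta b)+g(t)\sum_{y,\alpha}\tilde m^\alpha_y\circ\ii[\alpha_xb,\fa^\alpha_y]
=\alpha_x(\delta b)+g(t)\,\tilde m_x\cdot\alpha_x(\nabla b)+O(\gamma)\ .
\]
Here we used $\|\tilde m_x-\tilde m_y\|\le C\gamma|x-y|$, and that $\tilde m_x$
commutes with local elements up to $O(\gamma^d)$. The same Lipschitz bound
allows us to freeze $\tilde m_x$ on the pieces of a fine partition of unity on
$\operatorname{supp}f$. All averages involved are Lipschitz in time, uniformly
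in $\gamma$. Passing to the limit and refining the partition, we find at every
point of the spectrum
\[
\partial_sX_s(f,b)=X_s(f,\delta b)+X_s(fh_s,\nabla b)\ .
\]
The last term includes the sum over components. For any field $k$ and $s'\le s$,
it follows that
\begin{equation}
X_s(f,b)=X_{s'}(f,\tau^k_{s,s'}b)
+\int_{s'}^sX_r\big(f(h_r-k_r),\nabla\tau^k_{s,r}b\big)\,\dd r\ .\label{mild}
\end{equation}
Indeed, differentiate $X_r(f,\tau^k_{s,r}b)$ with a finite-volume version of
$\tau^k$. The boundary terms vanish in the infinite-volume limit, by (\ref{LR}).

\noindent\underline{Step 2: The limit $s'\to-\infty$.} Put
$\bar h\doteq\varpi\star|h|$, the convolution being in time only. By Lemma
\ref{seed}, $\|\bar h_s(y)\|_p\le C_p\e^{\vs_*s}$. Take $k=0$ in (\ref{mild}).
By (\ref{Dn}) and Lemma \ref{seed}, the first term converges in $L^2$ to
$\omega(b)\int f$. Therefore, almost surely,
\begin{equation}
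\Big|X_s(f,b)-\omega(b)\int f\Big|\le\|b\|_\D\int|f(y)|\,\bar h_s(y)\,\dd y\ .
\label{path}
\end{equation}
By separability and continuity, one null set serves for all $s$, all $f$ and all
$b$ with $\|b\|_\D<\infty$.

Now take the random field $k\doteq k^{G_i}$ of Proposition \ref{man}, which obeys
$|k_s|\le C\e^{\vs_*s}|G_i|$. Put $D_s(y)\doteq h_s(y)-k_s$. By (\ref{path}) and
(\ref{Dn}), the first term of (\ref{mild}) converges in $L^1$ to
$\omega^k_s(b)\int f$. Thus
\begin{equation}
X_s(f,b)-\rho_{\e^{\lambda_*s}G_i}(b)\int f
=\int_{-\infty}^sX_r\big(fD_r,\nabla\tau^k_{s,r}b\big)\,\dd r\ .\label{diff}
\end{equation}
It remains to show that $D=0$.

\noindent\underline{Step 3: $D$ decays faster than any exponential.} For $b=\fa$
and $f=g_*J(y-\cdot)$, the left-hand side of (\ref{diff}) is $D_s(y)$. On the
right, replace $\tau^k$ by $\tau$ using (\ref{second}), and then $X_r$ by
$\omega$ using (\ref{path}). By (\ref{kubo}), this gives
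\[
D=g_*(KJ)\star D+\mathcal E\ ,\qquad
|\mathcal E_s|\le\int_{-\infty}^s\varpi(s-r)\,
J*\Big(|D_r|\big(\bar h_r+\e^{\vs_*s}|G_i|\big)\Big)\dd r\ .
\]
Say that $D$ has \emph{rate} $a$ in $L^p$ if
$\sup_y\|D_s(y)\|_p=O(\e^{as})$ as $s\to-\infty$. By Lemma \ref{seed} and
Proposition \ref{man} (i), $D$ has rate $9\vs_*/8$ in $L^2$ and rate $\vs_*$ in
every $L^p$. By interpolation, it has some rate larger than $\vs_*$ in every
$L^p$.

Suppose that $D$ has rate $a>\vs_*$ in $L^{2p}$. By H\"older's inequality,
$\mathcal E$ has rate $a+\vs_*$ in $L^p$. Let $R_{u_*}$ be the resolvent kernel
of $KJ$. By Lemma \ref{res} (i), with an arbitrarily small $\eta$, the function
$\e^{-at}\|R_{u_*}(t)\|_1$ is integrable. We may thus solve for $D$ and obtain
$D=\mathcal E+g_*R_{u_*}\star\mathcal E$. Hence $D$ has rate $a+\vs_*$ in $L^p$.
By iteration, $D$ has every rate in $L^2$.

\noindent\underline{Step 4: Conclusion.} Put
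$\mathfrak d(s)\doteq\sup_y\|D_s(y)\|_2$. By (\ref{diff}) and (\ref{Dn}),
$\mathfrak d\le\varpi\star\mathfrak d$. Choose $a$ with
$\int_0^\infty\varpi(t)\e^{-at}\dd t\le1/2$. For any $s_1$, the number
$\sup_{s\le s_1}\e^{-as}\mathfrak d(s)$ is finite by Step 3, and is at most half
of itself. So $D=0$, and (\ref{diff}) gives the assertion.
\end{proof}

\section{Appendix: Verification of the Hypotheses}\label{s6}

\begin{proof}[Proof of Proposition \ref{ex}]
(i) Since $K$ is real and nonzero, $\mu$ is odd and nonzero. Therefore
\[
\chi(\zeta)=\int\frac{E\mu(\dd E)}{E^2+\zeta^2}\ .
\]
On $(0,\infty)$ this function decreases strictly from
$\chi_0\doteq\int E^{-1}\mu(\dd E)$ to $0$. In a KMS state $\chi_0<\infty$,
because $\mu=\frac2N\tanh(\beta E/2)\,\nu_0$. In a gapped ground state
$\chi_0<\infty$, because $\mu$ vanishes near $0$. Non-real solutions of
(\ref{disp}) would come in conjugate pairs, so Lemma \ref{root} excludes them.
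Hence (H3) holds with $g_c=1/\chi_0$. In the gapped case,
$\chi(\zeta)=\chi_0-\chi_2\zeta^2+O(\zeta^4)$ with $\chi_2>0$. Thus
$\vs(u)\sim(\chi_0u/\chi_2)^{1/2}$.

(ii) The gauge automorphisms give (H1). The two-point function of $\omega$ decays
exponentially, since its Fourier transform is analytic. To check (H2), expand $A$
and $B$ in even Majorana monomials. There are at most $C^{|X|+|Y|}$ pairs of
them, with coefficients bounded by $\|A\|\,\|B\|$. The expectation of a product
of monomials is a Pfaffian. Scale the covariances between $X$ and $Y$ linearly to
zero. Along this path the covariance remains that of a state, so all
sub-Pfaffians are bounded by $1$. The Pfaffian therefore changes by at most
$C|X||Y|\e^{-c\,\mathrm{dist}(X,Y)}$, which proves (H2).

With the dispersion relation $\varepsilon(p)$, one computes
\[
K(t)=\frac\ii2\int\e^{-2\ii\varepsilon(p)t}
\tanh\Big(\frac{\beta\varepsilon(p)}2\Big)\frac{\dd p}{(2\pi)^d}\ .
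\]
Hence $\mu(\dd E)=E\varrho(\dd E)$ for a finite positive measure $\varrho$. As
$0$ is a regular value of $\varepsilon$, this measure has a positive,
real-analytic density $\varrho'$ near $0$. Put $\chi_0\doteq\varrho(\R)$. If
$\zeta$ solves (\ref{disp}) and $z=\ii\zeta$, the imaginary and real parts of the
equation give
\[
\int\frac{E\,\dd\varrho}{|E-z|^2}=0\ ,\qquad
\int\frac{E^2\,\dd\varrho}{|E-z|^2}=\frac1g\ .
\]
It follows that $\chi_0=g^{-1}+|z|^2\int|E-z|^{-2}\dd\varrho>g^{-1}$. So there is
no solution for $g\le g_c\doteq1/\chi_0$.

The function $\chi(\zeta)=\chi_0+\ii\zeta\int(E-\ii\zeta)^{-1}\dd\varrho$
continues analytically across $\zeta=0$, with
$\operatorname{Re}\chi'(0)=-\pi\varrho'(0)<0$. The equation
$\chi(\lambda)=\chi_0\e^{-u}$ thus has an analytic solution
$\lambda(u)=-\chi_0u/\chi'(0)+O(u^2)$. Its real part has a positive derivative at
$u=0$. This proves (H3) for small $u_1$, with $\mathsf z=2$.
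\end{proof}

The clustering bound in (H2) holds for gapped ground states \cite{HK,NS} and at
high temperature \cite{KG}. Here are two models to which Proposition \ref{ex} (i)
applies, both with an interacting short-range part.

\begin{itemize}
\item Take the Ising model
$-h\sum_x\sigma_x^3-\sum_{\langle x,y\rangle}\sigma^1_x\sigma^1_y$ in any
dimension, with $\fa=\sigma^1_0$. For large $h$ it has a symmetric gapped ground
state \cite{Ya}, and $K'(0)=4h\,\omega(\sigma_0^3)>0$. The defects are domain
walls, and the exponent in (\ref{law}) is $1/3$.
\item Take the half-filled Hubbard model with nearest-neighbor hopping and any
on-site coupling, at high temperature, with
$\fa=a_{0,\downarrow}a_{0,\uparrow}$. Particle--hole symmetry makes $K$ real.
Moreover, $K'(0)$ is proportional to the kinetic energy density, which is nonzero
for small $\beta>0$. For $d\ge2$ the defects are superconducting vortices. Their
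density is given by Corollary \ref{kz} for every $q>0$. We do not determine
$\mathsf z$ for this model.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{AW} J.-M. Aza\"{\i}s and M. Wschebor, \emph{Level Sets and Extrema of
Random Processes and Fields}, Wiley, 2009.
\bibitem{BL} R.A. Barankov and L.S. Levitov, Dynamical selection in emergent
fermionic pairing, arXiv:cond-mat/0508215.
\bibitem{BR} O. Bratteli and D.W. Robinson, \emph{Operator Algebras and Quantum
Statistical Mechanics 2}, 2nd ed., Springer, 1997.
\bibitem{BPLR} J.-B. Bru and W. de Siqueira Pedra, \emph{Lieb--Robinson Bounds
for Multi-Commutators and Applications to Response Theory}, Springer, 2017.
\bibitem{BP1} J.-B. Bru and W. de Siqueira Pedra, Classical dynamics generated by
long-range interactions for lattice fermions and quantum spins, arXiv:2009.05315.
\bibitem{BP2} J.-B. Bru and W. de Siqueira Pedra, Quantum dynamics generated by
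long-range interactions for lattice fermions and quantum spins, arXiv:2009.05320.
\bibitem{BPA} J.-B. Bru, W. de Siqueira Pedra and K. Rodrigues Alves, From
short-range to mean-field models in quantum lattices, arXiv:2203.01021.
\bibitem{Ca} C.M. Caves, Quantum limits on noise in linear amplifiers,
\emph{Phys. Rev. D} \textbf{26} (1982) 1817--1839.
\bibitem{CGL} P.M. Chesler, A.M. Garc\'{\i}a-Garc\'{\i}a and H. Liu, Defect
formation beyond Kibble--Zurek mechanism and holography, \emph{Phys. Rev. X}
\textbf{5} (2015) 021015, arXiv:1407.1862.
\bibitem{DOPT} A. De Masi, E. Orlandi, E. Presutti and L. Triolo, Glauber
evolution with Kac potentials III. Spinodal decomposition, \emph{Nonlinearity}
\textbf{9} (1996) 53--114.
\bibitem{DPPV} A. De Masi, A. Pellegrinotti, E. Presutti and M.E. Vares, Spatial
patterns when phases separate in an interacting particle system, \emph{Ann.
Probab.} \textbf{22} (1994) 334--371.
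\bibitem{Dz} J. Dziarmaga, Dynamics of a quantum phase transition: exact solution
of the quantum Ising model, \emph{Phys. Rev. Lett.} \textbf{95} (2005) 245701.
\bibitem{Gr} E. Grenier, On the nonlinear instability of Euler and Prandtl
equations, \emph{Comm. Pure Appl. Math.} \textbf{53} (2000) 1067--1091.
\bibitem{HN} D. Han-Kwan and T.T. Nguyen, Instabilities in the mean field limit,
arXiv:1601.03266.
\bibitem{HK} M.B. Hastings and T. Koma, Spectral gap and exponential decay of
correlations, \emph{Commun. Math. Phys.} \textbf{265} (2006) 781--804.
\bibitem{Ki} T.W.B. Kibble, Topology of cosmic domains and strings, \emph{J.
Phys. A} \textbf{9} (1976) 1387--1398.
\bibitem{KG} M. Kliesch, C. Gogolin, M.J. Kastoryano, A. Riera and J. Eisert,
Locality of temperature, \emph{Phys. Rev. X} \textbf{4} (2014) 031019.
\bibitem{ML} E. Moro and G. Lythe, Dynamics of defect formation,
arXiv:cond-mat/9811032.
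\bibitem{NS} B. Nachtergaele and R. Sims, Lieb--Robinson bounds and the
exponential clustering theorem, \emph{Commun. Math. Phys.} \textbf{265} (2006)
119--130.
\bibitem{Ya} D.A. Yarotsky, Perturbations of ground states in weakly interacting
quantum spin systems, \emph{J. Math. Phys.} \textbf{45} (2004) 2134--2152.
\bibitem{YT} E.A. Yuzbashyan and O. Tsyplyatyev, Dynamics of emergent Cooper
pairing at finite temperatures, arXiv:0712.4280.
\bibitem{Zu} W.H. Zurek, Cosmological experiments in superfluid helium?,
\emph{Nature} \textbf{317} (1985) 505--508.
\end{thebibliography}

\end{document}
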